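\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}[theorem]{Remark}
\crefname{rmk}{Remark}{Remarks}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Minimum number of edges of polytopes with more than $3d-1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least number of edges of a $d$-polytope with $v$ vertices is known for $v\le3d-1$. We calculate it for $k(d-1)+2<v\le k(d+2-k)+d-1$ and every $k\ge2$, provided $d$ exceeds a fixed power of $k$. In high dimensions, this covers all but a vanishing proportion of the values of $v$ up to $d^{1+\alpha}$, for some $\alpha>0$. The case $k=3$ confirms, for edges and large $d$, a conjecture of Pineda-Villavicencio and Wang. In every dimension, we show that the minimum for $v=kd+x$, $0\le x<d$, is within $\frac32k^2d$ of $\frac12\bigl(dv+x(d-x)\bigr)$.
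\end{abstract}

\maketitle

\section{Background: excess, truncation and 2-faces}

We study how few edges a $d$-dimensional polytope $P$ can have when its number of vertices is prescribed. We write $V$ for its vertex set, and $v$ and $e$ for its numbers of vertices and edges. The set of neighbours of a vertex $u$ is $N(u)$, and $N[u]=N(u)\cup\{u\}$. The vertex figure at $u$ is $P/u$.

Gr\"unbaum \cite[Sec.~10.2]{Gru03} conjectured the answer for $v\le2d$. Pineda-Villavicencio, Ugon and Yost proved his conjecture for edges and settled $v=2d+1$ in \cite{PUY19}, and they settled $v=2d+2$ in \cite{PUY22}. Xue \cite{Xue21} proved the conjecture for faces of every dimension. The strongest result known to us is that of Pineda-Villavicencio and Wang \cite{PW25}, who reach $v\le3d-1$, again for faces of every dimension, and who conjecture minimisers for $3d\le v\le4d-4$. At the other extreme, beyond a threshold of order $d^{3/2}$ there are simple polytopes with any number of vertices that parity allows \cite{BL99}. Here we treat the range in between.

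Following \cite{PUY18}, the \emph{excess} of a vertex is $\xi(u)=\deg u-d$, and $u$ is \emph{simple} if $\xi(u)=0$. The excess of $P$ is
$$\xi(P)=\sum_{u\in V}\xi(u)=2e-dv,$$
so minimising $e$ is the same as minimising $\xi(P)$. All our exact bounds involve the concave function
$$\psi(z)=z(d-1-z),\qquad\text{which satisfies}\qquad \psi(y+z)=\psi(y)+\psi(z)-2yz.$$

\begin{theorem}[{\cite[Theorem 7]{PUY19}}]\label{thm:few}
A $d$-polytope with $d+1+z$ vertices, where $0\le z\le d-1$, has excess at least $\psi(z)$.
\end{theorem}

Let $\Delta_{m,n}$ denote the product of an $m$-simplex and an $n$-simplex. It is simple, and has $(m+1)(n+1)$ vertices and $m+n+2$ facets.

\begin{rmk}[Polytopes with $d+2$ facets]\label{rmk:dplus2}
These are precisely the $(d-m-n)$-fold pyramids over $\Delta_{m,n}$, where $m,n\ge1$ and $m+n\le d$; this is the dual of \cite[Theorem 6.1.4]{Gru03}. Such a polytope has $d+1+mn$ vertices and excess $(d-m-n)mn$.
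\end{rmk}

It therefore suffices to consider polytopes with at least $d+3$ facets. Our examples all come from one construction.

\begin{lemma}\label{lem:cut}
Let $1\le z\le d-1$, and let $Q$ be a simple $d$-polytope with a simplex face of dimension $d-1-z$. Then there is a $d$-polytope with $z$ more vertices and one more facet than $Q$, which has excess $\psi(z)$ and has a simplex facet.
\end{lemma}

\begin{proof}
Put $i=d-1-z$, and let $p$ be a vertex of the given face. Cut off $p$ by a hyperplane through the other $i$ vertices of this face and through interior points of the other $d-i$ edges at $p$. The piece removed is a simplex containing only $i+1<d$ vertices of $Q$, so no facet is lost. We gain a simplex facet, $d-i-1=z$ vertices, and $\binom d2-\binom{i+1}2$ edges. The excess is thus $d(d-1)-i(i+1)-dz=\psi(z)$.
\end{proof}

For $z=d-1$ this is ordinary truncation of a vertex. Applying it $k-1$ times to a simplex gives a simple polytope $T_k$, with $k(d-1)+2$ vertices and $d+k$ facets, one of which is a simplex.

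We now collect some facts about 2-faces. Every edge $uw$ lies in at least $d-1$ of them, and we write $d-1+\xi(uw)$ for the exact number. A path $uwz$ of length two is \emph{flat} if it lies in a 2-face, and \emph{bent} otherwise. The idea of applying \cref{thm:few} to a vertex figure, as in (iii) below, comes from \cite[\S2]{PWY24}.

\begin{lemma}\label{lem:paths}
Let $P$ be a $d$-polytope with $v$ vertices.
\begin{enumerate}[(i)]
\item For each edge $uw$, exactly $\xi(w)-\xi(uw)$ of the paths $uwz$ are bent. In particular $0\le\xi(uw)\le\xi(w)$.
\item Two nonadjacent vertices lie in at most one 2-face, and so are joined by at most two flat paths. Each vertex lies in fewer than $v$ nontriangular 2-faces.
\item If $\xi(u)=b$, then $\xi(P/u)=\sum_{w\in N(u)}\xi(uw)\ge b(d-2-b)=\psi(b)-b$, and $u$ is the middle vertex of at most $b(b+1)$ bent paths.
\end{enumerate}
\end{lemma}

\begin{proof}
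(i) A 2-face containing $uw$ has one further edge at $w$, and this edge determines the face.

(ii) Distinct 2-faces share at most an edge. A nontriangular 2-face containing $u$ contains a vertex not adjacent to $u$.

(iii) The $(d-1)$-polytope $P/u$ has $d+b$ vertices, and the one corresponding to $uw$ has excess $\xi(uw)$. The inequality is trivial if $b>d-2$, and follows from \cref{thm:few} otherwise. By (i), the number of bent paths is $\frac12\bigl(b(d+b)-\xi(P/u)\bigr)$.
\end{proof}

We will use Balinski's theorem \cite{Bal61}, that the graph of a $d$-polytope is $d$-connected. We also use the fact that any $j$ edges at a simple vertex span a $j$-face.

\begin{lemma}\label{lem:simple}
\begin{enumerate}[(i)]
\item The common neighbours of two adjacent simple vertices are pairwise adjacent.
\item A $d$-polytope which has $p\ge2$ pairwise adjacent simple vertices, and is not a simplex, has at least $d+p$ vertices.
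\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $y,z$ be common neighbours of the adjacent simple vertices $u,w$. In the 3-face spanned by $uw,uy,uz$, both $u$ and $w$ have degree three. So $\{y,z\}$ would separate them from any fifth vertex, and the face must be a tetrahedron.

(ii) By (i), any other vertex adjacent to two of the $p$ vertices is adjacent to all of them. If there are $g$ such vertices, then each of the $p$ vertices has $h=d+1-p-g$ neighbours of its own. If $h=0$, Balinski's theorem shows that there are only $p+g=d+1$ vertices. Otherwise there are at least $p+g+ph=d+1+(p-1)h\ge d+p$.
\end{proof}

\section{Polytopes with more than $3d-1$ vertices}

As in \cite{PUY22}, let $f_d(v)$ be the least excess of a $d$-polytope with $v$ vertices. The least number of edges is then $\frac12(dv+f_d(v))$. The simple polytopes $T_k$ and $\Delta_{k-1,d-k+1}$ have $k(d-1)+2$ and $k(d+2-k)$ vertices respectively, and \cref{lem:cut} can be applied to either. Our main result says that the better of these two constructions is optimal.

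\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $k\ge2$, $d\ge k^c$ and
$$k(d-1)+2<v\le k(d+2-k)+d-1.$$
Then the least excess of a $d$-polytope with $v$ vertices and at least $d+3$ facets is
\begin{equation}\label{eq:main}
\min\bigl\{\psi\bigl(v-k(d-1)-2\bigr),\ \psi\bigl(v-k(d+2-k)\bigr)\bigr\}.
\end{equation}
Consequently $f_d(v)$ is the smallest of \eqref{eq:main} and the numbers $(d-m-n)mn$, where $m,n\ge1$, $mn=v-d-1$ and $m+n\le d$.
\end{theorem}

For $k=2$, the range is $2d<v\le3d-1$ and the bound is that of \cite{PW25}; at $v=2d+2$ it is the value $2d-6$ found in \cite{PUY22}. For $k=3$, the range is $3d\le v\le4d-4$, and \eqref{eq:main} becomes
$$\min\{(v-3d+1)(4d-2-v),\ (v-3d+3)(4d-4-v)\}.$$
These two numbers are the excesses of the two families conjectured to be minimisers in \cite{PW25}. Our second result has no restriction on the dimension.

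\begin{theorem}\label{thm:estimate}
Let $d\ge3$ and $v=kd+x>d$, where $0\le x<d$. Then $|f_d(v)-x(d-x)|\le3k^2d$.
\end{theorem}

The error is $o(d^2)$ whenever $v=o(d^{3/2})$. We prove \cref{thm:estimate} first. We then use it to show that a counterexample to \cref{thm:main} is covered by a few almost complete subgraphs, each with about $d$ vertices. This structure allows an exact count.

Put $q(t)=x(d-x)$, where $x$ is the remainder of $t$ modulo $d$, and let $\|t\|$ be the distance from $t$ to the nearest multiple of $d$. Then $|q(t+1)-q(t)|\le d$, and
\begin{equation}\label{eq:subadd}
q(s)+q(t)-q(s+t)\ge2\|s\|\,\|t\|.
\end{equation}
Indeed, for $0\le s,t<d$ the left side is $2st$ or $2(d-s)(d-t)$, according as $s+t\le d$ or not. If $t=a(d-1)+y$ with $0\le y<d-1$, then
\begin{equation}\label{eq:shift}
y(d-1-y)\ge q(t)-(a+1)d.
\end{equation}
For $T\subseteq V$, let $\eps(T)$ be the sum of the excesses of the vertices in $T$, plus the number of edges leaving $T$. Equivalently, $\frac12(d|T|+\eps(T))$ is the number of edges meeting $T$. In particular $\eps(V)=\xi(P)$.

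The next proof splits $T$ along a facet, a method used in \cite{PUY19,Xue21}. The same periodic term occurs in the work of Chakraborti and Loh \cite{CL20} on graphs covered by cliques, where the extremal graphs also contain two overlapping cliques.

\begin{lemma}\label{lem:iso}
If $T$ is a set of $t=kd+x$ vertices of a $d$-polytope, where $0\le x<d$, then $\eps(T)\ge x(d-x)-3k^2d$.
\end{lemma}

\begin{proof}
Each vertex of $T$ has at least $d+1-t$ neighbours outside $T$, so
\begin{equation}\label{eq:trivial}
\eps(T)\ge t(d+1-t).
\end{equation}
This settles $k=0$. Since $\eps(T)\ge0$, we may suppose that $k\ge1$ and $3k^2<x<d-3k^2$. We use induction on $d$, and for fixed $d$ on $t$.

Choose a facet $F$ meeting $T$. Put $T_1=T\cap F$, $T_2=T\setminus F$, $t_1=|T_1|$ and $s=|T_2|$. Let $g=\eps(T)-\eps_F(T_1)$, where $\eps_F$ is calculated in the $(d-1)$-polytope $F$. Then
\begin{equation}\label{eq:gain}
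g\ge\eps(T_2)-t_1\qquad\text{and}\qquad g\ge t_1-sd.
\end{equation}
The first inequality holds because no edge of $F$ meets $T_2$. For the second, let $B$ be the total excess of $T_2$. Every vertex of $T_1$ has an edge leaving $F$, and at most $sd+B$ of these edges end in $T_2$. The others leave $T$, and so $g\ge B+(t_1-sd-B)$.

Write $t_1=a(d-1)+x_1$ and $s=a'd+x_2$, with $0\le x_1<d-1$ and $0\le x_2<d$. As $t<(k+1)(d-1)$, we have $a+a'\le k$.

First suppose $a=k$. Then $s=k+j$, where $j=x-x_1$. If $x_1<k$, then $x<s\le x+k$ and $t_1<kd$, so \eqref{eq:trivial} and \eqref{eq:gain} give $\eps(T)\ge s(d-s)-t_1\ge x(d-x)-2kd$. So let $x_1\ge k$. By induction it suffices to show that $g\ge\delta-3k^2$, where
$$\delta=x(d-x)-x_1(d-1-x_1)=x+j(d-1-2x+j).$$
If $j\le0$, then
$$g-\delta\ge t_1-sd-\delta=-j(2d-1-2x+j)-s\ge-k.$$
If $j\ge1$, then
$$g-\delta\ge s(d+1-s)-t_1-\delta=2(j-1)(x_1-k)+j-k^2\ge-k^2.$$

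Next suppose $a=0$ and $a'=k$, so that $x=t_1+x_2$. Now $\eps(T)\ge t_1(d-t_1)-t_1+\eps(T_2)$. If $x_2=0$, this is at least $x(d-x)-x$. Otherwise, by induction, it is at least $x(d-x)+2t_1x_2-t_1-3k^2d$, which suffices.

In every other case $k^2-a^2-a'^2\ge a+1$. Induction, together with \eqref{eq:subadd}, \eqref{eq:shift} and \eqref{eq:gain}, gives
$$\eps(T)\ge q(t_1)+q(s)-2(a+1)d-3(a^2+a'^2)d\ge q(t)-3k^2d.\qedhere$$
\end{proof}

\begin{proof}[Proof of \cref{thm:estimate}]
The lower bound is \cref{lem:iso} with $T=V$. For the upper bound, write $v=l(d-1)+2+z$ with $0\le z<d-1$; then $1\le l\le2k+1$. Applying \cref{lem:cut} to $T_l$ if $z>0$, we obtain $f_d(v)\le\psi(z)\le q(z)=q(v+l-2)\le q(v)+2kd$.
\end{proof}

For the rest of this section we work with a sequence of polytopes for which $d\to\infty$ and $v\le d^{1+o(1)}$. All assertions concern sufficiently late terms of the sequence. The letter $\eta$ denotes a quantity $d^{1-\gamma}$, where $\gamma>0$ is a constant. This constant is the same for all terms and all vertices under discussion, but it may be reduced from one occurrence of $\eta$ to the next.

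A number is \emph{negligible} if its absolute value is at most $\eta$, and a set is negligible if its size is. We write $a\approx b$ if the difference (for sets, the symmetric difference) is negligible. \emph{Almost all} means all but negligibly many. A number is \emph{substantial} if it is at least $d^{1-o(1)}$. Thus a sum of $d^{o(1)}$ negligible numbers is negligible, and so is $\eta d/\omega$ for substantial $\omega$. A substantial number exceeds any negligible one.

\begin{lemma}\label{lem:degree}
If $\xi(P)\le q(v)+\eta d$, then the degree $D$ of any vertex satisfies $\|D\|\le\eta$ or $\|v-D\|\le\eta$.
\end{lemma}

\begin{proof}
Let $u$ have degree $D$, and put $T=V\setminus N(u)$. Edges of $P/u$ correspond to 2-faces containing $u$. All but at most $v$ of these faces are triangles, each of which gives an edge of $P$ within $N(u)$. Adding the edges which meet $T$, and using \cref{lem:iso} and \eqref{eq:shift}, we obtain
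$$\xi(P)\ge\xi(P/u)+\eps(T)-3v\ge q(D)+q(v-D)-\eta d.$$
Now \eqref{eq:subadd} gives $\|D\|\,\|v-D\|\le\eta d$.
\end{proof}

\begin{lemma}\label{lem:clusters}
Let $\omega\le d$ be substantial. Suppose that every vertex is either \emph{light}, with negligible excess, or \emph{heavy}, with excess at least $\omega-\eta$. Suppose also that the set $H$ of heavy vertices has at most $d-\omega+\eta$ members. Then $V$ is a union of $n=d^{o(1)}$ sets $C_1,\dots,C_n$, called \emph{clusters}, with the following properties, where $O_i=C_i\setminus H$.
\begin{enumerate}[(i)]
\item $|C_i|\approx d$ and $|O_i|\ge\omega-\eta$.
\item A vertex outside $C_i$ has at most one neighbour in $O_i$.
\item For every vertex $z$, we have $N(z)\approx\bigcup_{i:\,z\in C_i}C_i$. A light vertex lies in exactly one cluster, and a heavy vertex in at least two.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that any $d-\eta$ vertices include at least $\omega-\eta$ light ones. Call an edge \emph{strong} if it lies in at most $\sqrt d$ nontriangular 2-faces. By \cref{lem:paths}(ii), all but at most $2v/\sqrt d$ of the edges at any vertex are strong. The ends of a strong edge have at least $d-\eta$ common neighbours. So if both ends $u,w$ are light, then $N(u)\approx N(w)$.

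Call two light vertices $u,w$ equivalent if they have more than $4v/\sqrt d$ light common neighbours. One of these is then joined to both by strong edges, so $N(u)\approx N(w)$. Conversely, $N(u)\approx N(w)$ gives at least $\omega-\eta$ light common neighbours. Hence this is an equivalence relation; let $O_1,\dots,O_n$ be its classes. Each $u\in O_i$ has at least $\omega-\eta$ neighbours in $O_i$, so $n=d^{o(1)}$. Define $C_i$ to be the set of vertices with at least two neighbours in $O_i$. Then $O_i\subseteq C_i$, and (ii) holds.

Fix $u\in O_i$, and let $z\in C_i$ have distinct neighbours $w,w'\in O_i$. By \cref{lem:paths}(i), for almost all $y\in N(u)$ both $zwy$ and $zw'y$ are flat paths. If such a $y$ is not adjacent to $z$, then $zwyw'$ is a quadrilateral face, by \cref{lem:paths}(ii). This can happen for only one $y$. So $z$ is adjacent to almost all of $N(u)$. In particular, the light vertices of $C_i$ are precisely those of $O_i$.

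The other end of any strong edge at $u$ lies in $C_i$, so $N(u)\setminus C_i$ is negligible. Each vertex of $C_i\setminus N(u)$ is adjacent to at least half of $O_i\cap N(u)$, while each vertex of $O_i\cap N(u)$ has negligibly many neighbours outside $N(u)$. Counting these edges shows that $C_i\setminus N(u)$ is negligible. Thus $C_i\approx N(u)$. This proves (i), and shows that each $z\in C_i$ is adjacent to almost all of $C_i$.

Finally, the ends of any strong edge have more than $n$ light common neighbours. Two of these are equivalent, so both ends lie in one cluster. Hence the clusters cover $V$, and (iii) follows.
\end{proof}

By (ii), the edges between $O_i$ and $O_j$ form a matching $M_{ij}$ whenever $i\ne j$. We show next that each such matching is either tiny or as large as it can reasonably be.

\begin{lemma}\label{lem:links}
In the situation of \cref{lem:clusters}, there is a connected graph $\Gamma$ on $\{1,\dots,n\}$, whose adjacent vertices we call \emph{linked}, with the following properties.
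\begin{enumerate}[(i)]
\item If $i$ and $j$ are not linked, then $M_{ij}$ is negligible.
\item If $i$ and $j$ are linked, and $Z$ is a negligible set containing $C_i\cap C_j$, then almost all vertices of $C_i$ have a neighbour in $C_j\setminus Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
A facet containing $u\in O_i$ contains at least $d-1$ neighbours of $u$. So we can fix a negligible $\eta_1\ge1$ such that any facet meeting any $O_i$ omits at most $\eta_1$ vertices of $C_i$. Declare $i$ and $j$ linked if $|M_{ij}|>6\eta_1$. Then (i) holds. Delete $H$, and the ends of all matchings between unlinked clusters. This removes fewer than $d$ vertices, and leaves part of every $O_i$. Balinski's theorem now shows that $\Gamma$ is connected.

For (ii), consider an edge $ww'\in M_{ij}$ with $w\in O_i$. Call $y\in C_i$ \emph{good} for $ww'$ if $yww'$ is a flat path, and the vertex $y'$ which follows $w'$ in the resulting 2-face lies in $C_j\setminus Z$. Different $y$ give different $y'$, and $N(w')\approx C_j\setminus Z$. So by \cref{lem:paths}(i), almost all $y\in C_i$ are good for any given edge. Hence almost all $y\in C_i$ are good for at least half of the edges of $M_{ij}$.

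Fix such a $y$, and choose a facet $F$ which contains some edge of $M_{ij}$ but not $y$. Then $F$ contains all but at most $2\eta_1$ edges of $M_{ij}$, so it contains more than $\eta_1$ edges $ww'$ for which $y$ is good. Each corresponding 2-face meets $F$ exactly in $ww'$, so $y'\in C_j\setminus F$. Two of these distinct 2-faces must therefore have the same $y'$. Since $y'\notin Z$, we have $y'\ne y$. The two faces share $y$ and $y'$, so $yy'$ is an edge.
\end{proof}

Let $m_z$ denote the number of clusters containing $z$. The next three lemmas deal with polytopes whose excess is at most $\eta d$.

\begin{lemma}\label{lem:low}
If $\xi(P)\le\eta d$, then \cref{lem:clusters} applies with $\omega=d$. The number $A=\sum_z(m_z-1)$ is negligible, $\deg z\approx m_zd$ for every vertex $z$, $v\approx nd$, and
$$v\ge n(d+2-n)-A.$$
\end{lemma}

\begin{proof}
\cref{lem:iso} gives $\|v\|\le\eta$. So by \cref{lem:degree}, every excess is either negligible or at least $d-\eta$. Negligibly many vertices are of the second kind. Thus \cref{lem:clusters} applies, and the approximations follow from it. By its part (ii), some vertex of $O_i$ has no heavy neighbour outside $C_i$, and so has at most $n-1$ neighbours outside $C_i$. Hence $|C_i|\ge d+2-n$. Finally, $v=\sum|C_i|-A$.
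\end{proof}

We continue in this situation. Call $u\in O_i$ \emph{regular} if its neighbours outside $C_i$ are exactly one vertex from each $O_j$ with $j$ linked to $i$. By \cref{lem:clusters}(ii), and \cref{lem:links} with $Z=H$, almost all vertices of $C_i$ are regular. Put
$$X_i=|C_i|+\deg_\Gamma i-d-1\qquad\text{and}\qquad X=\sum_iX_i.$$
For regular $u\in O_i$ we have $X_i=\xi(u)+|C_i\setminus N[u]|$. So the $X_i$ are nonnegative and negligible. Writing $e(\Gamma)$ for the number of edges of $\Gamma$, we have
\begin{equation}\label{eq:count}
v=n(d+1)-2e(\Gamma)+X-A.
\end{equation}
We need one more observation.
\begin{quote}
$(*)$ If at least $d/3$ regular vertices of $C_i$ have excess at most $2n$, then almost all vertices of $C_i$ are adjacent to every other vertex of $C_i$.
\end{quote}
Indeed, any nonadjacent pair in $C_i$ is joined by bent paths through at least half of these regular vertices. By \cref{lem:paths}(iii), there are at most $4n(2n+1)$ such pairs.

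\begin{lemma}\label{lem:pay}
If $\xi(P)\le\eta d$, then $\xi(P)\ge\psi(A+X)$.
\end{lemma}

\begin{proof}
We count the heavy and light vertices separately.

Let $w$ be heavy, and put $a=m_w-1\ge1$. Since $\xi(P/w)\le\xi(P)$, \cref{lem:low} applies to any sequence of such vertex figures. The polytope $P/w$ has $\deg w\approx m_wd$ vertices, and hence $m_w$ clusters. Its vertex corresponding to an edge $wz$ has degree less than $\deg z$, and so lies in at most $m_z$ of them. Therefore $\deg w\ge m_w(d+1-m_w)-(A-a)$, that is,
$$\xi(w)\ge\psi(a)-(A-a)\ge a(d-1-A).$$
Summing, the heavy vertices have total excess at least $\psi(A)$.

Next we claim that every $z\in C_i$ has at least $d-4n-A$ neighbours in $O_i$. It certainly has at least $d-\eta$. For one of these, say $w$, the edge $zw$ lies in at most $2v/(d-\eta)\le3n$ nontriangular 2-faces. So $z$ and $w$ have at least $d-1-3n$ common neighbours. At most $n-1+|H|$ neighbours of $w$ lie outside $O_i$, and $|H|\le A$, so the claim follows.

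Choose a regular $u_i\in O_i$ for each $i$, and put $b_i=\xi(u_i)$ and $U_i=C_i\setminus N[u_i]$. Thus $X_i=b_i+|U_i|$. By $(*)$, there are at least $d/3$ choices for which either $b_i>2n$ or $U_i=\emptyset$, and we make such a choice. Choosing the $u_i$ one at a time and using \cref{lem:clusters}(ii), we also arrange that no vertex of any $O_j$ is adjacent to two of the $u_i$ with $i\ne j$.

Put $\beta_i(u_i)=b_i$. For each light $w\in N(u_i)$, let $\beta_i(w)$ be $\xi(u_iw)$ plus the number of bent paths $u_iwz$ with $z\in U_i$. By \cref{lem:paths}(i), $\beta_i(w)\le\xi(w)$ and $\beta_i(w)\le X_i$. By the claim and \cref{lem:paths}(ii), each $z\in U_i$ is the end of at least $d-4n-A-|U_i|-2$ of these bent paths. With \cref{lem:paths}(iii), this gives
\begin{align*}
\sum_w\beta_i(w)&\ge\psi(b_i)-Ab_i+|U_i|\bigl(d-4n-A-|U_i|-2\bigr)\\
&=\psi(X_i)-AX_i+(2b_i-4n-1)|U_i|\ \ge\ \psi(X_i)-AX_i.
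\end{align*}

A vertex $w\in O_j$ appears in at most one of these sums other than the $j$th, say the $i$th. Each ordered pair $(i,j)$ arises from at most one $w$. If $w$ appears in both sums, then
$$\beta_i(w)+\beta_j(w)\le\xi(w)+\min\{X_i,X_j\}\le\xi(w)+X_iX_j.$$
So the light vertices have total excess at least
$$\sum_i\psi(X_i)-AX-\sum_{i\ne j}X_iX_j=\psi(X)-AX.$$
Altogether $\xi(P)\ge\psi(A)+\psi(X)-AX\ge\psi(A+X)$.
\end{proof}

The following lemma is the only place where the number of facets enters the lower bound.

\begin{lemma}\label{lem:facets}
Suppose that $\xi(P)\le\eta d$, that $n\ge3$, and that $P$ has at least $d+3$ facets. Then $e(\Gamma)\le\binom{n-1}2+1+X$.
\end{lemma}

\begin{proof}
Suppose not. Then $\mu+X\le n-3$, where $\mu$ is the number of unlinked pairs. Regular vertices of $C_i$ have excess at most $X_i<2n$. So by $(*)$, almost all vertices of $C_i$ are \emph{typical}, meaning regular and adjacent to every other vertex of $C_i$. Typical vertices have excess exactly $X_i$. Call $i$ \emph{thin} if $X_i=0$. We establish two claims.

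(a) \emph{Let $j$ be thin and linked to $i$, and let $F$ be a facet meeting both $O_j$ and $O_i$. Then $F$ contains both ends or neither end of every edge of $M_{ji}$.}

Let $yy'$ be such an edge, with $y\in O_j$. Almost all of the roughly $d$ edges $ww'\in M_{ji}$ lie in $F$, have $w\in O_j$ simple and adjacent to $y$, and make $yy'w'$ a flat path. For such an edge, $yww'$ is flat too, and $y$ is not adjacent to $w'$. So $yy'w'w$ is a quadrilateral face. It meets $F$ either in $ww'$ or entirely, which proves (a).

(b) \emph{Let $i,j,l$ be pairwise linked, with $j$ and $l$ thin. Then for almost all $u\in O_j$, the neighbours of $u$ in $O_l$ and $O_i$ are adjacent.}

For almost all $u$, we can follow $M_{jl}$, $M_{li}$ and $M_{ij}$ in turn, arriving at some $u^*\in O_j$. Take a typical $w\in O_j\setminus\{u,u^*\}$, and let $F$ be the facet containing every edge at $w$ except $wu$. It meets $O_j$, $O_l$ and $O_i$, and omits $u$. By (a), it omits $u^*$. As $u^*$ is a neighbour of $w$, we have $u^*=u$, which proves (b).

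Now suppose that some $i,i'$ are unlinked, and let $\mu_0$ be the number of unlinked pairs involving neither of them. The number of thin indices linked to both is at least $n-2-(\mu-1-\mu_0)-X\ge\mu_0+2$. So two of them, say $j$ and $l$, are linked. For almost all $u\in O_j$, both $u$ and its neighbour in $O_l$ are simple. By (b) and \cref{lem:simple}(i), the neighbours of $u$ in $O_i$ and $O_{i'}$ are then adjacent. Thus $M_{ii'}$ is not negligible, a contradiction. Hence $\Gamma$ is complete.

Next suppose that some $X_i\ge1$. The number $p$ of thin indices is at least $n-1-(X-X_i)\ge X_i+2$. By (b), there is a typical $z\in O_i$ whose neighbours in the $p$ thin clusters are simple and pairwise adjacent. Any two of them form a triangular face with $z$. They therefore give $p$ pairwise adjacent simple vertices of $P/z$, which is a $(d-1)$-polytope with $d+X_i$ vertices. \cref{lem:simple}(ii) gives $X_i\ge p-1$, a contradiction. Hence every index is thin.

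By (b), we can choose pairwise adjacent typical vertices $u_i\in O_i$. Choose also a typical $w_1\in O_1\setminus\{u_1\}$ whose neighbours $w_i\in O_i$, for $i\ge2$, are typical. Let $F$ be the facet containing every edge at $w_1$ except $w_1u_1$. It contains every $w_i$, and by (a) it omits every $u_i$. Since $w_i$ is simple and adjacent to the rest of $C_i$, we have $C_i\setminus F=\{u_i\}$. So every facet other than $F$ contains some $u_i$.

There are $d$ facets containing $u_1$. For $i\ge2$, exactly one facet contains $u_i$ but not $u_1$. This facet contains all other neighbours of $u_i$, so it is the same for all $i\ge2$. Thus $P$ has at most $d+2$ facets, contrary to hypothesis.
\end{proof}

We are now ready for the main theorem.

\begin{proof}[Proof of \cref{thm:main}]
Put
$$x=v-k(d-1)-2,\qquad x'=v-k(d+2-k)=x+(k-1)(k-2),\qquad y=d-1-x'.$$
Then $1\le x\le x'\le d-1$, and \eqref{eq:main} equals $\psi(r)$, where $r=\min\{x,y\}\le\frac12(d-1)$.

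Applying \cref{lem:cut} to $T_k$ gives a polytope with $v$ vertices and excess $\psi(x)$. Applying it to $\Delta_{k-1,d-k+1}$ gives one with excess $\psi(x')$; the required simplex face exists because $x'\ge k-2$. Both have at least $d+3$ facets. The statement about $f_d(v)$ follows from the first statement and \cref{rmk:dplus2}, so only the lower bound remains.

Suppose that it fails for every $c$. Then there is a sequence of polytopes $P$ with $d\to\infty$ and $k=d^{o(1)}$, each having at least $d+3$ facets and $\xi(P)<\psi(r)$. Note that $v\approx kd+x$. After passing to a subsequence, $r$ is either negligible or substantial.

{\bf Case 1: $r$ is negligible.}

Here $\xi(P)\le\eta d$, and $v\approx nd$ shows that $n$ is $k$ or $k+1$. If $n=k$, then $e(\Gamma)\ge k-1$ because $\Gamma$ is connected, and \eqref{eq:count} gives $x\le X-A$. If $n=k+1$, then \eqref{eq:count} and \cref{lem:facets} give
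$$y=2\Bigl(e(\Gamma)-\tbinom k2-1\Bigr)-X+A\le X+A.$$
Either way $r\le A+X$, and $A+X$ is negligible. \cref{lem:pay} yields $\xi(P)\ge\psi(A+X)\ge\psi(r)$, a contradiction.

{\bf Case 2: $r$ is substantial.}

Now $x$ and $d-x$ are both substantial, and $\xi(P)<x(d-x)\le q(v)+\eta d$. By \cref{lem:degree}, every excess is either negligible or at least $x-\eta$. At most $x(d-x)/(x-\eta)\le d-x+\eta$ vertices are of the second kind. So \cref{lem:clusters,lem:links} apply with $\omega=x$.

\emph{We first show that essentially only two clusters overlap.} Put
$$\Lambda=\sum_z(m_z-1)=\sum_i|C_i|-v\approx(n-k)d-x.$$
Since $\Lambda\ge0$, we have $\Lambda\ge d-x-\eta$. By \cref{lem:clusters}(iii), a heavy vertex $z$ has excess at least $(m_z-1)(d-|H|)-\eta$. Hence
$$x(d-x)>\xi(P)\ge\Lambda(d-|H|)-\eta d.$$
As $d-|H|\ge x-\eta$, this forces $\Lambda\approx|H|\approx d-x$, and so $n=k+1$. Some heavy vertex has excess at most $\xi(P)/|H|\le x+\eta$. Two clusters containing it have at most $d+x+\eta$ vertices between them. So they share at least $d-x-\eta$ vertices, all heavy. Renumber the clusters as $C_0,\dots,C_k$, so that these two are $C_0$ and $C_1$.

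Put $D_1=C_0\cup C_1$, and $D_i=C_i$ for $2\le i\le k$. Then $|D_1|\approx d+x$, and
$$A=\sum_i|D_i|-v=\Lambda-|C_0\cap C_1|$$
is negligible. Let $Z$ be the set of vertices lying in two or more of the $D_i$, so that $|Z|\le A$. For $i\ge2$ we have $D_i\setminus Z=O_i$. The set $S=(C_0\cap C_1)\setminus Z$ has about $d-x$ members, and each $h\in S$ has $N(h)\approx D_1$. Identifying $0$ with $1$ in $\Gamma$ gives a connected graph $\Gamma'$ on $\{1,\dots,k\}$.

\emph{Next we choose a representative of each $D_i$.} Let $\tau(hw)$ be the number of nontriangular 2-faces containing the edge $hw$, or zero if there is no such edge. We want $u_1=h\in S$, and $u_i\in O_i$ for $i\ge2$, such that:
\begin{enumerate}[(a)]
\item $u_i$ has a neighbour in $D_j\setminus Z$ whenever $ij$ is an edge of $\Gamma'$;
\item $u_i$ has no neighbour in $Z\setminus D_i$;
\item for $i\ge2$, $u_i$ has at most one neighbour in $D_1\setminus Z$;
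\item $\sum_{w\in Z}\tau(hw)\le\eta A$.
\end{enumerate}
Almost all candidates satisfy (a), by \cref{lem:links}. For $i\ge2$, almost all satisfy (b), by \cref{lem:clusters}(ii).

For (b) with $i=1$, let $z\in Z\setminus D_1$. Then $N(z)\cap D_1$ is negligible, so each neighbour $h\in S$ of $z$ is the middle vertex of at least $d-\eta$ flat paths from $z$ to $D_1\setminus N(z)$. There are at most $2|D_1|$ such paths altogether, so $z$ has at most four neighbours in $S$. Thus almost all $h\in S$ satisfy (b).

At most $|D_1|$ edges join $D_1\setminus Z$ to $O_i$, so at least $\frac12(d-x)-\eta$ vertices of $O_i$ satisfy (c). Finally, $\sum_{h\in S}\tau(hw)\le2v$ for each $w$. So at least half of $S$ satisfies (d), with the bound $4v|Z|/|S|$. The choice is therefore possible.

Let $c_i$ be the number of neighbours of $u_i$ outside $D_i$. By (a), $c_i\ge\deg_{\Gamma'}i$. By (b), (c) and \cref{lem:clusters}(ii), $c_i\le k-1$. Hence
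$$2(k-1)\le\sum_ic_i\le k(k-1).$$
Put $b_i=\xi(u_i)$ and $U_i=D_i\setminus N[u_i]$, so that $|D_i|=d+1+b_i+|U_i|-c_i$. Then $b_1\approx x$, and
$$Y=|U_1|+\sum_{i\ge2}(b_i+|U_i|)$$
is negligible. Writing $b=b_1+Y-A$, we have $v=k(d+1)-\sum c_i+b$. The bounds on $\sum c_i$ say precisely that $x\le b\le x'$. By concavity, $\psi(b)\ge\psi(r)$.

\emph{It remains to show that $\xi(P)\ge\psi(b)$.} For $w\in N(h)$, let $\sigma(w)=\xi(w)-\xi(hw)$, which is the number of bent paths $hwz$. For $w\notin N[h]$, let $\sigma(w)=\xi(w)$. By \cref{lem:paths}(iii),
$$\xi(P)\ge\psi(b_1)+\sum_{w\ne h}\sigma(w).$$
We estimate this sum over disjoint sets of vertices.

Each $z\in U_1$ shares a cluster with $h$, so it is joined to $h$ by at least $d-\eta$ bent paths through $D_1\setminus Z$. Hence $N(h)\cap(D_1\setminus Z)$ contributes at least $|U_1|(d-\eta)$.

Let $i\ge2$. Almost all neighbours $w$ of $u_i$ lie in $O_i\setminus N(h)$, and always $\xi(u_iw)\le b_i$. By \cref{lem:paths}(iii), the sum of $\xi(u_iw)$ over these neighbours is at least $b_i(d-\eta)$. Also each $z\in U_i$ is joined to $u_i$ by at least $d-\eta$ bent paths through them. By \cref{lem:paths}(i), $O_i\setminus N(h)$ contributes at least $(b_i+|U_i|)(d-\eta)$.

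Lastly, let $w\in Z$ lie in $m$ of the sets $D_i$. If $w\notin N(h)$, then $\sigma(w)\ge(m-1)(d-\eta)$ by \cref{lem:clusters}(iii). If $w\in N(h)$, then $w$ has at least $(m-1)(d-\eta)$ neighbours $z\notin N[h]$, and $hwz$ is flat for at most $\tau(hw)$ of them. By (d), $Z$ contributes at least $A(d-\eta)$.

Thus $\xi(P)\ge\psi(b_1)+(Y+A)(d-\eta)$. On the other hand,
$$\psi(b)-\psi(b_1)=(Y-A)(d-1-b-b_1)\le(Y+A)\bigl(|d-2x|+\eta\bigr).$$
Since $d-|d-2x|=2\min\{x,d-x\}$ is substantial, we conclude that $\xi(P)\ge\psi(b)\ge\psi(r)$. This contradiction completes the proof.
\end{proof}

\section{The remaining numbers of vertices and dimensions}

Between the ranges for $k$ and $k+1$ in \cref{thm:main}, there are $(k-1)(k-2)$ omitted values of $v$. We may take $c\ge3$, so these form a vanishing proportion of the values up to $d^{1+1/c}$. Truncating a vertex of $\Delta_{k-1,d-k+1}$ and then applying \cref{lem:cut} shows that $f_d(v)\le(k-1)(k-2)d$ for each of them. We have not determined $f_d(v)$ for these values in general.

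The first few are easy when $d$ is large. Truncating vertices of a simplex, of $\Delta_{2,d-2}$ or of $\Delta_{3,d-3}$ gives simple polytopes with $4d-4$, $4d-2$, $5d-9$, $5d-5$ and $5d-3$ vertices. Truncating an edge of $\Delta_{2,d-2}$ gives one with $5d-7$ vertices. Each has a simplex face of dimension $d-2$. So \cref{lem:cut} gives polytopes with excess $d-2$ and with $4d-3$, $5d-8$, $5d-6$ and $5d-4$ vertices.

For a simple polytope, \eqref{eq:count} holds with $A=X=0$, by $(*)$, and parity then excludes these four numbers of vertices. Every nonsimple $d$-polytope has excess at least $d-2$ \cite[Theorem 3.3]{PUY18}, so $f_d(v)=d-2$ in all four cases. Together with \cref{thm:few,thm:main}, this determines $f_d(v)$ for every $v\le6d-16$, once $d$ is large enough.

The main shortcoming of \cref{thm:main} is the hypothesis $d\ge k^c$. We have not calculated $c$, and we were unable to remove the hypothesis. It is used whenever exceptional vertices arising from all the clusters are discarded simultaneously. The two constructions, however, work whenever the range for $v$ is nonempty.

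{\bf Question.} Is \eqref{eq:main} the least excess of a $d$-polytope with $v$ vertices and at least $d+3$ facets for all $d\ge3$, all $k\ge2$, and all $v$ with $k(d-1)+2<v\le k(d+2-k)+d-1$?

The answer is affirmative for $k=2$ \cite{PW25}. In general, \cref{thm:estimate} shows that \eqref{eq:main} is correct to within $O(k^2d)$. We have not attempted to classify the minimisers, or to treat faces of higher dimension.

\end{document}
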